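# Efficient Local Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals based on local projections (LPs) survive dynamic misspecification but are wide. Shrinking them towards a structural vector autoregression (VAR) shortens them at the price of coverage, and this price is widely held to be unavoidable. We determine how short a robust interval can be, and we construct one that is that short. For an observed shock that is i.i.d. or has random signs, our interval is valid uniformly over summable impulse responses and over all processes with bounded moments for the rest of the economy. When that process is ergodic and weakly dependent, the length matches a lower bound that holds even if its law is known. No density or mixing rate is assumed. We obtain the corresponding result in the recursively identified, locally misspecified VAR with symmetric, conditionally heteroskedastic shocks. There LP attains the bound if and only if the shocks in its forecast error are independent Gaussian white noise; with Laplace shocks its variance is twice the bound. The limit $T^{-1/4}$ on the misspecification that LP tolerates is also a Gaussian phenomenon: for a light-tailed non-Gaussian shock, root-$T$ inference is possible under misspecification that does not vanish.

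## 1 Introduction

Much of empirical macroeconomics measures how aggregates respond to structural shocks over time. The usual tools are VARs and the local projections of Jordà (2005). Short VARs are precise but biased when their lag structure is wrong. LPs have little bias but are noisy, especially at longer horizons.

Montiel Olea, Plagborg-Møller, Qian and Wolf (2024) formalize this comparison in a VAR with a moving average error of size $T^{-\zeta}$. LP intervals are valid for $\zeta>1/4$, while VAR intervals are robust only when they are as wide as LP intervals. Xu (2023) shows that LP with many lags is semiparametrically efficient under classical assumptions. On this basis, Montiel Olea et al. (2025) conclude that no estimator is more efficient than LP without giving up robustness.

Recent proposals accept this constraint. The targeted local projections (TLP) of Nemtyrev and Boldea (2026) shrink LP towards a VAR and tolerate some undercoverage. Chen, Pesavento and Vonnak (2026) also average the two estimators. Guo, Wang and Xu (2026) obtain shorter intervals from the overidentifying restrictions of a finite-order model.

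In this paper, we ask how short an interval can be if it has to remain valid whatever the lag structure. We answer this exactly, and the answer is not the LP interval except under Gaussianity.

Our main result concerns an observed shock. We construct an efficient local projection (ELP) whose interval is uniformly valid without any model for the other forces in the economy, not even stationarity. If these forces are ergodic and weakly dependent, no valid interval is asymptotically shorter. In regular cases, the bound is the forecast error variance that governs LP, computed from an inverse Fisher information spectrum in place of the power spectrum. We then solve the same problem in the recursive model of Nemtyrev and Boldea (2026) with symmetric shocks, which includes their GARCH design. Finally, we show that the restriction $\zeta>1/4$ binds for every estimator if the shock is Gaussian, but can be removed if it is light-tailed and non-Gaussian.

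That non-Gaussian errors allow efficiency gains is classical (Stone, 1975; Bickel, 1982). Newey (1988) obtains the gains from moment restrictions, and Athey et al. (2023) obtain them in randomized experiments. For time series, Kreiss (1987) and Drost, Klaassen and Werker (1997) assume a finite-dimensional model with independent innovations, and Kuersteiner (2002) treats heteroskedastic autoregressions of known order. Our contribution is to leave both the impulse response and the entire law of the error process unrestricted, and to combine uniform coverage with exact efficiency in that model. We use Huber's (1964) variational form of Fisher information and the logarithmic derivative of a measure (Bogachev, 2010).

Our last result is related to the cumulant estimator of Geary (1942). It is also related to Mackey, Syrgkanis and Zadik (2018) and Jin, Mackey and Syrgkanis (2025), who show in the partially linear model that robustness of higher finite order is available exactly when the treatment noise is non-Gaussian. Our instrument removes the bias to all orders. Gouriéroux, Monfort and Renne (2020) and Velasco (2023) use non-Gaussianity to dispense with invertibility in VARMA models of known order.

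The gains require the shock to be independent or sign-symmetric, which is more than the martingale difference assumption of Nemtyrev and Boldea (2026). Like those authors, we also assume that its effects are linear; Kolesár and Plagborg-Møller (2025) explain why this matters for methods that use non-Gaussianity. The results are asymptotic, with a fixed horizon.

Section 2 presents the model and the estimator. Section 3 derives the shortest robust interval. Section 4 treats recursive identification, and Section 5 larger misspecification. Section 6 concludes. The Appendix contains the proofs.

## 2 Model set-up

### 2.1 Data Generating Process

The outcomes $y_t\in\mathbb R^k$ satisfy
$$y_t=\sum_{s=0}^{t-1}\beta_sx_{t-s}+v_t,\qquad t=1,\dots,T. \tag{1}$$
Here $x_t$ is the scalar shock of interest and $\beta_s\in\mathbb R^k$ is its impulse response. The process $v_t$ collects everything else, including presample shocks. The parameter of interest is
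$$\theta=\sum_{s=0}^hc_s'\beta_s$$
for fixed weights that are not all zero; we set $c_s=0$ for $s>h$. Let $J_i$ be the $i$-th unit vector. Taking only $c_h=J_i$ gives the response of variable $i$ at horizon $h$. Taking $c_0=\dots=c_h=J_i$ gives the level response of a variable that enters in differences.

**Assumption 1.** *The process $(x_t,m_t)_{t\in\mathbb Z}$ is strictly stationary and ergodic, where $m_t$ is an observed vector, $\sigma^2=Ex_t^2>0$ and $Ex_t^8<\infty$. There is a $\sigma$-field $\mathcal G$, containing the paths of $m$ and $v$ and $(x_t)_{t\le0}$, given which $x_1,x_2,\dots$ are independent and $x_t$ has a mean-zero law determined by $m_t$.*

There are two leading cases. If $m_t$ is constant, the shock is i.i.d. and independent of $v$. If $m_t=|x_t|$, only its signs are random. This allows symmetric GARCH, and stochastic volatility shared with the rest of the economy.

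Fix the law of $(x,m)$. Let $\mathcal P(M)$ contain all data generating processes (DGPs) that satisfy Assumption 1 with
$$\sum_s\|\beta_s\|\le M,\qquad \sup_tE\|v_t\|^8\le M.$$
The process $v$ may be nonlinear or nonstationary, and may be driven by any number of shocks.

A sequence of DGPs $(\beta_T,v_T)$ *converges to* $(\beta^\circ,v^\circ)$ if $(x,m,v^\circ)$ is stationary and ergodic, $v^\circ$ is $\mathcal G$-measurable, and
$$\sum_s\|\beta_{T,s}-\beta_s^\circ\|\to0,\qquad \frac1T\sum_{t=1}^TE\|v_{T,t}-v_t^\circ\|^4\to0.$$
This covers a fixed stationary DGP. With $x_t=\epsilon_{j,t}$, it also covers the locally misspecified VAR
$$y_t=Ay_{t-1}+\Gamma\big(I+T^{-\zeta}\alpha(L)\big)\epsilon_t$$
for every $\zeta\ge0$.

The lower bound uses one further condition.

**Assumption 2.** *There is a constant $C$ such that $\big\|\sum_sd_s'(v_s^\circ-Ev_0^\circ)\big\|_{L^4}\le C\big(\sum_s\|d_s\|^2\big)^{1/2}$ for all finitely supported sequences $d$.*

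By Burkholder's inequality, this holds for any absolutely summable filter of stationary martingale differences with four moments.

### 2.2 Baseline Estimators

**Local projections.** Let $m_t$ be constant and the DGP stationary. Let $e$ be the error of the best affine forecast of $\sum_sc_s'v_s^\circ$ from $(v_s^\circ)_{s<0}$, and define
$$V^{lin}=\mathrm{Var}(e)/\sigma^2.$$
Consider a least-squares LP that controls for lags of $y$, and possibly for leads and lags of $x$ as in Faust and Wright (2011). Its error is governed by $\sum_tx_tr_t/\sigma^2$, where the residual $r_t$ is a forecast error for $v^\circ$ plus a linear function of $(x_s)_{s\ne t}$. The two contributions are uncorrelated. Every such LP therefore has asymptotic variance at least $V^{lin}$.

**VAR and TLP.** These estimators can have smaller variance, but they are biased under misspecification. We compare them with ELP in Section 4.

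### 2.3 Efficient Local Projections

LP correlates the shock with a linear function of the path of outcomes. We allow any function of that path that responds to the shock in the same way on average.

Write $W_t=(v_{t+s},m_{t+s})_{s\in\mathbb Z}$, and let $\partial_s$ be the gradient with respect to $v_{t+s}$. Let $\mathcal T$ be the linear span of the coordinates of $v$ and of the functions $\cos(\omega\cdot W)$ and $\sin(\omega\cdot W)$. The frequency $\omega$ ranges over rational vectors with finitely many nonzero entries.

Put $L=\lfloor\log T\rfloor$ and fix an enumeration of these frequencies. The vector $b(W)$ lists all coordinates of $v$ with $|s|\le L$. It also lists the sines and cosines of those among the first $L$ frequencies that have $\|\omega\|\le L$ and involve only $|s|\le L$. Below, $E_T$ is the average over the dates at which a term can be computed, and $n$ is the number of such dates.

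**Estimator.**

1. Regress $y_t$ on $x_t,\dots,x_{t-L}$. Call the coefficients $\tilde\beta_s$ and the residuals $\hat v_t$. Form $\hat W_t$ from $\hat v$ and $m$.

2. Among functions $\Psi=\gamma'b$, let $\hat\Psi$ solve
$$\hat V=\min_\gamma\Big\{E_T\big[x_t^2\Psi(\hat W_t)^2\big]+\frac{\|\gamma\|^2}{L}\ :\ E_T\big[x_t^2\partial_s\Psi(\hat W_t)\big]=c_s,\ \ 0\le s\le L\Big\}. \tag{2}$$

3. Set
$$\hat\theta=\sum_sc_s'\tilde\beta_s+E_T\big[x_t\hat\Psi(\hat W_t)\big].$$

Problem (2) is a ridge regression with linear constraints and has a closed-form solution. The constraints make $\hat\theta$ insensitive to the first step at every horizon. None is needed for $s<0$, because a shock cannot move the past.

## 3 The Shortest Robust Interval

For a limit process $v^\circ$, define
$$V=\inf\Big\{E\big[x_0^2\Psi(W_0^\circ)^2\big]\ :\ \Psi\in\mathcal T,\ \ E\big[x_0^2\partial_s\Psi(W_0^\circ)\big]=c_s\ \text{ for all }s\ge0\Big\}. \tag{3}$$

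We say that $V$ is a *lower bound along* a family of DGP sequences $(P_\tau)_{\tau\ge0}$ if the following holds. For every $z,\varepsilon>0$, there is a finite set $\mathcal N$ such that every estimator $\check\theta$ satisfies
$$\limsup_{T\to\infty}\ \min_{\tau\in\mathcal N}P_\tau\Big(|\check\theta-\theta|\le z\sqrt{V/T}\Big)\le2\Phi(z)-1+\varepsilon. \tag{4}$$

**Theorem 1 (Efficient robust inference).** *Let Assumption 1 hold.*

*(i) For every $M$ and $z>0$,*
$$\liminf_{T\to\infty}\ \inf_{P\in\mathcal P(M)}P\Big(|\hat\theta-\theta|\le z\sqrt{\hat V/T}\Big)\ge2\Phi(z)-1.$$

*(ii) Along every sequence in $\mathcal P(M)$ that converges to $(\beta^\circ,v^\circ)$, we have $\hat V\le V+o_p(1)$.*

*(iii) Let Assumption 2 hold and $V>0$. There is a square-summable sequence $\dot\beta$ such that $V$ is a lower bound along*
$$P_\tau:\qquad v=v^\circ,\qquad\beta_s=\beta_s^\circ+\tau T^{-1/2}\dot\beta_s\,1\{s<T\}.$$
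*Each $P_\tau$ converges to $(\beta^\circ,v^\circ)$.*

Apply (4) to the midpoint of any interval with uniform asymptotic coverage $2\Phi(z)-1$. It shows that $\sqrt T$ times the half-length cannot stay below a constant smaller than $z\sqrt V$ along all the $P_\tau$. By (i) and (ii), ELP has that coverage and that half-length. Thus one interval, which uses no knowledge of the DGP, is optimal at every ergodic law satisfying Assumption 2. Knowing the law of $v^\circ$ would not help.

No mixing rate is needed because coverage rests on the randomness of the shock alone. Ergodicity is used only to identify the limit of the length.

The next result compares $V$ with the LP variance. We normalize spectral densities so that white noise has spectral density equal to its covariance matrix.

**Theorem 2 (Comparison with LP).** *Let Assumptions 1–2 hold with $m_t$ constant.*

*(i) $V\le V^{lin}$. Equality holds if $v^\circ$ is a Gaussian process. The inequality is strict whenever the forecast error $e$ is not Gaussian.*

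*(ii) Suppose that $v^\circ$ has a score process. This is a stationary function $S_t$ of $v^\circ$ with $E[S_s\Psi]=E[\partial_s\Psi]$ for all $\Psi\in\mathcal T$ and all $s$. Suppose its spectral density $\mathcal J$ is bounded. Then $V$ equals $V^{lin}$ computed for a process with spectral density $\mathcal J^{-1}$.*

For example, let $v^\circ$ be a stable VAR with independent Laplace innovations. Then $\mathcal J^{-1}$ is half the spectral density of $v^\circ$, so $V=V^{lin}/2$ at every horizon.

## 4 Recursive Identification

We now suppose that the shock is not observed. For $t\ge1$, let
$$y_t=\sum_{r=1}^qA_ry_{t-r}+\Gamma\Big(\epsilon_t+T^{-\zeta}\Big[\sum_{\ell=0}^{t-1}\alpha_\ell\epsilon_{t-\ell}+\eta_t\Big]\Big). \tag{5}$$
The term $\eta_t$ absorbs presample shocks and omitted shocks, so the stationary locally misspecified VAR is a special case.

**Assumption 3.**

*(i) The VAR is stable, $\Gamma$ is lower triangular with unit diagonal, and $\alpha_0$ is strictly lower triangular.*

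*(ii) $\epsilon_t\in\mathbb R^k$ is strictly stationary and ergodic with eight moments, and no component has an atom at zero.*

*(iii) There is a $\sigma$-field $\mathcal G$, containing all $|\epsilon_{a,t}|$, the presample shocks, $\eta$ and the initial values, given which the signs of the $\epsilon_{a,t}$, $t\ge1$, are independent and uniform.*

*(iv) $1/4<\zeta\le1/2$.*

The magnitudes of the shocks may depend on each other in any ergodic way. Fix $A_1,\dots,A_q$, $\Gamma$ and the law of $\epsilon$. Let $\mathcal Q(M)$ contain the DGPs in which $\sum_\ell\|\alpha_\ell\|$ and the eighth moments of $\eta_t$ and of the initial values are at most $M$. The parameter $\theta$ is the coefficient of $\epsilon_{j,t}$ in $y_{i,t+h}$.

Call a pair $p=(a,\ell)$ a *site*, and order sites by the date $\ell$ and then by $a$. Write $\epsilon_p=\epsilon_{a,\ell}$, $\epsilon_{t+p}=\epsilon_{a,t+\ell}$ and $o=(j,0)$. Let $\mathcal A$ be the set of sites later than $o$ with $\ell\le h$. For $p=(a,\ell)\in\mathcal A$, put
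$$c_p=J_i'C_{h-\ell}\Gamma J_a,$$
where the $C_s$ are the reduced-form VAR responses. We assume that some $c_p$ is nonzero.

The LP forecast error is $\sum_pc_p\epsilon_{t+p}$, and the LP estimator has influence term $\epsilon_{j,t}\sum_pc_p\epsilon_{t+p}/E\epsilon_o^2$ (Montiel Olea et al., 2024, Proposition 3.1 and Supplemental Appendix C.1). Under Assumption 3 its asymptotic variance is
$$V^{LP}=\sum_{p\in\mathcal A}c_p^2\,\frac{E[\epsilon_o^2\epsilon_p^2]}{(E\epsilon_o^2)^2}.$$

Let $\mathcal T_p$ be spanned by $\epsilon_o\epsilon_p$ and the functions
$$\sin(\omega_o\epsilon_o)\sin(\omega_p\epsilon_p)\prod_{p'\ne o,p}\cos(\omega_{p'}\epsilon_{p'}),$$
with $\omega$ rational and finitely supported. These functions are odd in the sites $o$ and $p$ and even in all others. Define
$$I_p=\sup_{g\in\mathcal T_p}\frac{(E[\epsilon_o\partial_pg])^2}{Eg^2}\in(0,\infty],\qquad V^{rec}=\sum_{p\in\mathcal A}\frac{c_p^2}{I_p}.$$

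**Estimator.** Like TLP, the estimator starts from the VAR.

1. Estimate the VAR($q$) by least squares. Obtain the impulse response $\hat\theta^{VAR}$, the weights $\hat c_p$ and the structural residuals $\hat\epsilon_t$, using a triangular factor $\hat\Gamma$ with unit diagonal.

2. For each $p\in\mathcal A$, let $b_p$ list $\epsilon_o\epsilon_p$ and the trigonometric generators of $\mathcal T_p$ selected as in Section 2.3. Among $g=\gamma'b_p$, let $\hat g_p$ solve
$$\hat V_p=\min_\gamma\Big\{E_T\big[g(\hat\epsilon_{t+\cdot})^2\big]+\frac{\|\gamma\|^2}{L}\ :\ E_T\big[\hat\epsilon_{j,t}\,\partial_pg(\hat\epsilon_{t+\cdot})\big]=1\Big\}.$$

3. Set
$$\hat\theta=\hat\theta^{VAR}+\sum_p\hat c_p\,E_T\big[\hat g_p(\hat\epsilon_{t+\cdot})\big],\qquad\hat V=\sum_p\hat c_p^2\hat V_p.$$

**Theorem 3 (Recursive identification).** *Let Assumption 3 hold.*

*(i) The coverage statement of Theorem 1(i) holds uniformly over $\mathcal Q(M)$, and $\hat V\le V^{rec}+o_p(1)$.*

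*(ii) If $V^{rec}>0$, it is a lower bound along a family $(P_\tau)$ with $\eta=0$, zero initial values and $T^{-\zeta}\sum_\ell\|\alpha_\ell\|=O(T^{-1/2})$.*

*(iii) $V^{rec}\le V^{LP}$. Equality holds if and only if every shock $a$ with $c_{(a,\ell)}\ne0$ for some $\ell$ is i.i.d. Gaussian and independent of the other shocks.*

For $\zeta<1/2$, the DGPs in (ii) eventually belong to $\mathcal Q(M)$ for any $M>0$. For $\zeta=1/2$, they do so when $M$ is large enough.

ELP therefore tolerates the same misspecification as LP. It is strictly more precise as soon as one relevant shock is non-Gaussian or conditionally heteroskedastic. This is the case in the GARCH design of Nemtyrev and Boldea (2026), which has eight moments.

**Comparison to VAR and TLP.** With independent Laplace shocks, $V^{rec}=V^{LP}/2$. With i.i.d. shocks and equal lag lengths, the difference between LP and VAR is asymptotically independent of the VAR estimator (Montiel Olea et al., 2024, Corollary A.2). TLP adds a function of this difference to the VAR estimator, so its asymptotic mean-squared error is at least the VAR variance. At any horizon where the VAR variance exceeds $V^{rec}$, ELP thus improves on LP, VAR and TLP at once, for every $\alpha(L)$. Where the VAR variance is smaller, a bias-variance trade-off remains, and its robust endpoint is ELP.

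## 5 Larger Misspecification

We now ask whether the restriction $\zeta>1/4$ is needed. We return to (1), with $m_t$ constant, $x_t$ unobserved and $\theta=J_i'\beta_h$. We keep the recursive restrictions
$$J_j'\beta_0=1,\qquad J_a'\beta_0=0\quad\text{for }a<j. \tag{6}$$

Let $Q_t$ contain $y_{1,t},\dots,y_{j-1,t}$ and a fixed number of lags of $y_t$. Let $\hat z_t$ be the residual from regressing $y_{j,t}$ on $Q_t$. By (6), its population counterpart in the limit DGP is
$$z_t=x_t+w_t,$$
where $w_t$ is independent of $x_t$. The contamination $w_t$ is the source of LP's bias. If the shock is not invertible, no number of lags removes it.

For a random variable $U$, let $\varrho(U)$ be the smallest modulus of a complex zero of $\omega\mapsto Ee^{\omega U}$, with $\varrho(U)=\infty$ if there is none. A sub-Gaussian variable has an entire moment generating function of order at most two. By Hadamard's factorization theorem, $\varrho(U)$ is then finite unless $U$ is Gaussian. If $Ee^{\omega x_t}=0$, then $e^{\omega z_t}$ is uncorrelated with everything that does not involve $x_t$, however large $w_t$ is.

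**Estimator.** Let
$$\hat M(\omega)=E_T\big[e^{\omega\hat z_t}\big],\qquad\hat N(\omega)=E_T\big[y_{i,t+h}e^{\omega\hat z_t}\big].$$
Let $\hat\varrho$ be the smallest modulus of a zero of $\hat M$. Define
$$\hat\theta=\oint\frac{\hat N}{\hat M}\,d\omega\ \Big/\oint\frac{\hat M'}{\hat M}\,d\omega, \tag{7}$$
where the contour encloses exactly the zeros of modulus at most $\hat\varrho+1/\log T$. When these zeros $\hat\omega$ are simple, (7) is the average of the LP-IV estimates with instruments $e^{\hat\omega\hat z_t}$.

**Assumption 4.** *The DGPs lie in $\mathcal P(M)$, satisfy (6), and converge to $(\beta^\circ,v^\circ)$. In the limit, $E[Q_tQ_t']$ is nonsingular. Moreover:*

*(i) $x_t$ is sub-Gaussian and not Gaussian;*

*(ii) $\sup_{T,t}Ee^{C\|v_{T,t}\|}<\infty$ for every $C$;*

*(iii) $\varrho(w_0)>\varrho(x_0)$.*

Condition (iii) says that $x_t$ is the dominant non-Gaussian shock in $z_t$. In the locally misspecified VAR it holds for every $\zeta>0$, because $w_t=0$ in the limit once $Q_t$ includes the VAR lags.

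It also allows fixed misspecification. If $w_0=\sum_p\pi_p\epsilon_p$ is a sum of independent shocks, then $\varrho(w_0)=\inf_p\varrho(\epsilon_p)/|\pi_p|$. Gaussian shocks can therefore enter with any weight. Shocks distributed like $x_t$ need only have weights below one in absolute value.

**Theorem 4 (The limits of robustness).**

*(i) Under Assumption 4, the estimator (7) satisfies $\sqrt T(\hat\theta-\theta)\stackrel d\to\mathcal N(0,\Omega)$. The variance $\Omega$ is given in (12) below, and its sample analogue is consistent.*

*(ii) Let $x_t$ be Gaussian and $h\ge1$. Consider the stationary DGP $y_t=\sum_{s\ge0}\beta_sx_{t-s}+v_t+\delta\eta_t$, where $\sum_s\|\beta_s\|\le M$, $0<\delta\le1$, and $\eta_t$ is i.i.d. $\mathcal N(0,I)$ and independent of $(x,v)$. There is a constant $C$, depending only on $M$ and $\sigma^2$, such that $y$ has the same law under a second DGP of this form in which $\theta$ is larger by $\delta^2/C$. In the second DGP, $\eta$ is a stationary Gaussian process with spectral density at most $2I$.*

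With $\delta=T^{-\zeta}$, part (ii) shows that no estimator improves on the order $T^{-2\zeta}$ of the LP bias when the shock is Gaussian and omitted shocks are allowed. Part (i) gives root-$T$ inference for every $\zeta>0$ and, under the dominance condition, for $\zeta=0$. It needs neither invertibility nor a growing number of lags. We do not claim that $\Omega$ is the smallest attainable variance.

## 6 Conclusion

This paper derives the length of the shortest impulse response interval that is robust to dynamic misspecification, and gives a closed-form estimator that attains it. For independent or sign-symmetric shocks, least-squares LP is optimal under Gaussianity. Otherwise, variance can be reduced with no loss of coverage, and for light-tailed shocks the tolerated misspecification can be of fixed size. The finite-sample choice of the functions $b$, and horizons that grow with the sample, remain to be studied.

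## Appendix: Proofs

We write $X\lesssim a_T$ if $\|X\|=O_p(a_T\log^CT)$ for some $C$, along every sequence of DGPs in the class considered. All vectors and matrices below have dimension at most a power of $\log T$. Note that $n/T\to1$.

We use three standard results.

- The Efron–Stein inequality: for a function $F$ of independent variables, $\mathrm{Var}\,F\le\frac12\sum_uE(F-F^{(u)})^2$, where $F^{(u)}$ resamples the $u$-th variable.
- The central limit theorem for stationary ergodic square-integrable martingale differences (Billingsley, 1961).
- The bound of Heyde and Brown (1970): for martingale differences $X_t$ with $s^2=\sum_t EX_t^2$,
$$\sup_z\Big|P\Big(\sum_tX_t\le sz\Big)-\Phi(z)\Big|\le C(\Lambda/s^4)^{1/5},$$
where $\Lambda=\sum_tEX_t^4+E\big(\sum_tE[X_t^2|\mathcal F_{t-1}]-s^2\big)^2$.

**Lemma 1.** *Consider minimizing $\gamma'G\gamma+\|\gamma\|^2/L$ subject to $D\gamma=c$, where $G\succeq0$, $c\ne0$ is fixed, and $G,D,(DD')^{-1}\lesssim1$. The minimizer and the reciprocal of the minimum are $\lesssim1$. If $(G,D)$ is changed by $\lesssim T^{-a}$, $a>0$, keeping $G\succeq0$, then the minimizer and the minimum change by $\lesssim T^{-a}$.*

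**Proof of Lemma 1.** With $H=G+I/L$, the minimizer is $H^{-1}D'(DH^{-1}D')^{-1}c$. We have $\|H^{-1}\|\le L$ and $DH^{-1}D'\succeq DD'/\|H\|$, which bounds the minimizer and its derivatives in $(G,D)$. The minimum is at least $\|c\|^2/(L\|D\|^2)$. $\square$

**Lemma 2.** *Suppose $\sqrt n(\hat\theta-\theta)-\sum_tX_t\lesssim T^{-a}$ for some $a>0$, where the $X_t$ are martingale differences conditionally on $\mathcal G$. Compute $s^2$ and $\Lambda$ conditionally on $\mathcal G$, and suppose $\Lambda\lesssim1/T$. Suppose also that $\bar V\ge s^2$ is $\mathcal G$-measurable, $1/\bar V\lesssim1$ and $\hat V-\bar V\lesssim T^{-a}$. Then*
$$\liminf_TP\big(|\hat\theta-\theta|\le z\sqrt{\hat V/T}\big)\ge2\Phi(z)-1.$$

**Proof of Lemma 2.** The remainder is $o_p(\bar V^{1/2})$ and $\hat V/\bar V\to1$ in probability. It therefore suffices to consider $\sum_tX_t/\bar V^{1/2}$. On $\{s^2\ge T^{-1/8}\}$, apply the Heyde–Brown bound conditionally on $\mathcal G$ and use $\bar V\ge s^2$. On the complement, $s^2/\bar V\to0$ in probability and Chebyshev's inequality applies. $\square$

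**Lemma 3.** *For each $T$, let the data $Y(\tau)$, $\tau\ge0$, be defined on one probability space and be continuous in $\tau$. Let the parameter satisfy $\sqrt T(\theta_T(\tau)-\theta_T(0))\to\kappa\tau$ with $\kappa>0$. Suppose that*
$$\frac d{d\tau}Ee^{\mathrm i\omega\cdot Y(\tau)}=E\big[Z_Te^{\mathrm i\omega\cdot Y(\tau)}\big]\quad\text{for all }\omega, \tag{8}$$
*where $Z_T$ does not depend on $\tau$, has bounded second moments, and converges in law to $\mathcal N(0,s^2)$. Then any $V>0$ with $Vs^2\le\kappa^2$ is a lower bound in the sense of (4).*

**Proof of Lemma 3.** Integrate (8) in $\tau$ and use uniqueness of Fourier transforms. For each Borel set $B$, the function $F(\tau)=P(Y(\tau)\in B)$ is absolutely continuous, with $F'(\tau)=E[Z_T1_B(Y(\tau))]$ almost everywhere. Also $EZ_T=0$.

For any real $u$, we have $F'\le E(Z_T-u)_++uF$. The first term converges to its Gaussian counterpart uniformly in $u$. Take $u=s\Phi^{-1}(1-F)$, and argue in the same way for $-Z_T$. With $\phi$ the standard normal density, this gives
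$$|F'|\le s\,\phi(\Phi^{-1}(F))+o(1),$$
uniformly in $B$ and $\tau$.

For $\varepsilon\in(0,1/2)$, put $F_\varepsilon=\varepsilon+(1-2\varepsilon)F$. Since $F_\varepsilon$ is closer to $1/2$ than $F$ and stays away from $0$ and $1$, the function $\Phi^{-1}(F_\varepsilon)$ has slope at most $s+o(1)$. Let $T\to\infty$ and then $\varepsilon\to0$. For any sequence of sets $B$ and any $d>0$,
$$\liminf_T\,[F(\tau)+1-F(\tau+d)]\ge\inf_u\,[\Phi(u)+1-\Phi(u+sd)]=2\Phi(-sd/2). \tag{9}$$

Now fix $d>2z\sqrt V/\kappa$ and put $\tau_l=ld$ for $l=0,\dots,N$. Pass to a subsequence along which the probabilities under $\tau_l$ that $\check\theta-\theta_T(\tau_l)$ lies above $z\sqrt{V/T}$, and below $-z\sqrt{V/T}$, converge. Call the limits $a_l$ and $b_l$.

Apply (9) to the event $\{\check\theta>\theta_T(\tau_l)+z\sqrt{V/T}\}$. By the choice of $d$, its probability under $\tau_{l+1}$ is at least $1-b_{l+1}-o(1)$. Hence $a_l+b_{l+1}\ge2\Phi(-sd/2)$. Summing over $l$ gives
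$$\max_l(a_l+b_l)\ge\frac N{N+1}\,2\Phi(-sd/2).$$
Take $N$ large and $d$ close to $2z\sqrt V/\kappa$. Since $s\sqrt V/\kappa\le1$, (4) follows. $\square$

**Proof of Theorem 1.**

*Part (i).* Let $\mathcal F_t=\mathcal G\vee\sigma(x_1,\dots,x_t)$ and $\sigma_t^2=E[x_t^2|\mathcal G]$. Put
$$v_t^L=v_t+\sum_{r=L+1}^{t-1}\beta_rx_{t-r},$$
and let $W_t$ now denote the window of $(v^L,m)$ with $|s|\le L$. This window is $\mathcal F_{t-1}$-measurable.

In the first-step regression, the averages $E_T[x_{t-r}v_t^L]$, and $E_T[x_{t-r}x_{t-r'}]$ for $r\ne r'$, are averages of martingale differences. They are therefore $\lesssim T^{-1/2}$. The diagonal of the design matrix converges to $\sigma^2$. Hence $\tilde\beta-\beta\lesssim T^{-1/2}$.

Let $\hat G$ and $\hat D$ be the matrices of the quadratic form and the constraints in (2). Define
$$\bar G=E_TE\big[x_t^2b(W_t)b(W_t)'\,|\,\mathcal G\big],\qquad\bar D_s=E_TE\big[x_t^2\partial_sb(W_t)\,|\,\mathcal G\big].$$
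Replacing $\hat W_t$ by $W_t$ changes $\hat G$ and $\hat D$ by $\lesssim T^{-1/2}$.

Next, resample $x_u$ conditionally on $\mathcal G$. By Hölder's inequality and the eighth moments, the $t$-th summand of any entry changes in $L^2$ by at most
$$C\log^CT\,\Big(1\{t=u\}+\sum_{|s|\le L}\|\beta_{t+s-u}\|\Big),$$
with $\beta_r=0$ for $r<0$. The sum of these bounds over $t$ is at most a power of $\log T$. The Efron–Stein inequality gives
$$\hat G-\bar G\lesssim T^{-1/2},\qquad\hat D-\bar D\lesssim T^{-1/2}.$$
The same argument bounds the conditional variance of $E_T[\sigma_t^2b(W_t)b(W_t)']$ by $\lesssim1/T$.

The linear coordinates in $b$ give $\bar D$ a block equal to $E_T[\sigma_t^2]$ times the identity. So $(\bar D\bar D')^{-1}\lesssim1$. Let $\bar\gamma$ and $\bar V$ be the minimizer and minimum for $(\bar G,\bar D)$. They are $\mathcal G$-measurable, and Lemma 1 gives
$$\bar\gamma\lesssim1,\qquad1/\bar V\lesssim1,\qquad\hat\gamma-\bar\gamma\lesssim T^{-1/2},\qquad\hat V-\bar V\lesssim T^{-1/2}.$$

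Since $\hat v_t=v_t^L-\sum_{r=0}^L(\tilde\beta_r-\beta_r)x_{t-r}$, a Taylor expansion gives, for each entry $b$ of the dictionary,
$$E_T[x_tb(\hat W_t)]=E_T[x_tb(W_t)]-\sum_{|s|\le L}\sum_{r=0}^LE_T\big[x_tx_{t+s-r}\,\partial_sb(W_t)\big]'(\tilde\beta_r-\beta_r)+R,$$
with $R\lesssim1/T$.

If $r\ne s$, the later of $x_t$ and $x_{t+s-r}$ has mean zero given the other factors. That average is then a martingale average and is $\lesssim T^{-1/2}$. If $r=s$, the average equals the corresponding entry of $\hat D_s$ up to $\lesssim T^{-1/2}$.

Multiply by $\hat\gamma$ and use the constraints in (2). The terms with $r=s$ cancel $\sum_sc_s'(\tilde\beta_s-\beta_s)$. Since $E_T[x_tb(W_t)]\lesssim T^{-1/2}$, we may also replace $\hat\gamma$ by $\bar\gamma$. Thus
$$\sqrt n(\hat\theta-\theta)-n^{-1/2}\sum_tx_t\,\bar\gamma'b(W_t)\lesssim T^{-1/2}.$$
The sum is a martingale with $s^2=\bar\gamma'\bar G\bar\gamma\le\bar V$. The eighth moments and the conditional variance bound above give $\Lambda\lesssim1/T$. Lemma 2 applies along every sequence in $\mathcal P(M)$, which proves (i).

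*Part (ii).* Since $\sum_{r>L}\|\beta_{T,r}\|\to0$, we have $E_T\|\hat v_t-v_t^\circ\|^4\to0$ in probability. Fix $\Psi$ feasible in (3). It lies in the span of $b$ for large $T$, with fixed coefficients.

By the ergodic theorem, its objective in (2) converges to $E[x_0^2\Psi^2]$ and its sample constraints converge to $c$. Only finitely many constraints can be violated. We restore them by adding finitely many linear coordinates with $o_p(1)$ coefficients. Hence $\hat V\le E[x_0^2\Psi^2]+o_p(1)$. Take the infimum over $\Psi$.

*Part (iii).* Write $v$ for $v^\circ$. By stationarity, all the $x_t$ are independent given $(m,v)$, with laws determined by $m$. For $\Psi\in\mathcal T$, put
$$\|\Psi\|^2=E[\sigma_0^2\Psi^2],\qquad D\Psi=\big(E[\sigma_0^2\partial_s\Psi]\big)_{s\ge0}.$$
On finitely supported sequences $d$, define the seminorm
$$N(d)=\inf\{\|\Psi\|:D\Psi=d\}.$$
Then $N(c)=\sqrt V$. The choice $\Psi=\sigma^{-2}\sum_sd_s'(v_s-Ev_0)$ and Assumption 2 give $N(d)\le C\|d\|_{\ell^2}$.

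By the Hahn–Banach theorem, there is a sequence $\dot\beta$ with $\dot\beta\cdot c=\sqrt V$ and $|\dot\beta\cdot d|\le N(d)$ for all $d$. Thus $\dot\beta\in\ell^2$. It follows that $T^{-1/2}\sum_{s<T}\|\dot\beta_s\|\to0$, so each $P_\tau$ converges to $(\beta^\circ,v^\circ)$.

Moreover, $|\dot\beta\cdot D\Psi|\le\|\Psi\|$. The Riesz theorem gives a function $S_0$ of $(m,v)$ with $E[\sigma_0^2S_0^2]\le1$ and
$$E[\sigma_0^2S_0\Psi]=\dot\beta\cdot D\Psi\qquad\text{for all }\Psi\in\mathcal T.$$
Apply this to $\Psi=e^{\mathrm i(\omega\cdot v+\omega'\cdot m)}$, first for rational frequencies and then for all by continuity. Vary $\omega'$, and shift time by $t$. With $S_t$ the shift of $S_0$, we obtain
$$E\Big[\Big(S_t-\mathrm i\sum_{s\ge0}\omega_{t+s}'\dot\beta_s\Big)e^{\mathrm i\omega\cdot v}\ \Big|\ m\Big]=0\qquad\text{on }\{\sigma_t>0\}. \tag{10}$$

The data are $Y(\tau)=(y_t,x_t,m_t)_{1\le t\le T}$. A complex exponential of the data has the form $e^{\mathrm i\omega\cdot v}f_\tau(x,m)$ with $|f_\tau|=1$. Its derivative in $\tau$ is
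$$T^{-1/2}\sum_{t=1}^Tx_t\Big(\mathrm i\sum_{s\ge0}\omega_{t+s}'\dot\beta_s\Big)e^{\mathrm i\omega\cdot v}f_\tau(x,m).$$
The variable $E[x_tf_\tau\,|\,m,v]$ depends only on $m$ and is bounded by $\sigma_t$. So (10) yields (8) with
$$Z_T=T^{-1/2}\sum_{t=1}^Tx_tS_t.$$
The summands are stationary ergodic martingale differences with variance $s^2\le1$. Lemma 3 applies with $\kappa=\sqrt V$. $\square$

**Proof of Theorem 2.**

*Part (i).* The variable $e/\sigma^2$ is an $L^2$ limit of affine functions that are feasible in (3). Hence $V\le V^{lin}$. Consider the identity
$$E[e\Psi]=\sum_s\mathrm{Cov}(e,v_s)'E[\partial_s\Psi]\qquad\text{for all }\Psi\in\mathcal T, \tag{11}$$
in which the terms with $s<0$ vanish.

If $v$ is Gaussian, (11) is Gaussian integration by parts. For feasible $\Psi$ it gives $E[e\Psi]=\mathrm{Var}(e)/\sigma^2$. The Cauchy–Schwarz inequality then gives $\sigma^2E\Psi^2\ge V^{lin}$.

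Conversely, suppose $V=V^{lin}$. For any $\Psi\in\mathcal T$, the function $\Psi-\sum_{s\ge0}E[\partial_s\Psi]'v_s$ can be added to a feasible function without affecting the constraints. By optimality it is orthogonal to $e$, which is (11).

Apply (11) to $\Psi=e^{\mathrm iu\ell}$, where $u$ is real and $\ell$ is an affine function of finitely many $v_s$. Let $\ell\to e$ in $L^2$. The characteristic function $\chi$ of $e$ then satisfies $\chi'(u)=-u\,\mathrm{Var}(e)\chi(u)$. So $e$ is Gaussian.

*Part (ii).* Identify $\mathcal J$ with the covariance operator of $S$ on $\ell^2(\mathbb Z)$. We have $\|d\|^2=E[(d\cdot S)(d\cdot(v-Ev))]$, so Assumption 2 shows that $\mathcal J$ is bounded below. Let $\mathcal J_+$ be its block for $s\ge0$.

The constraints in (3) read $\sigma^2E[S_s\Psi]=c_s$ for $s\ge0$. Among all square-integrable functions of $v$, the solution is $\Psi^*=\sigma^{-2}(\mathcal J_+^{-1}c)\cdot S$, with value $c'\mathcal J_+^{-1}c/\sigma^2$.

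Choose $\Psi_l\in\mathcal T$ converging to $\Psi^*$ in $L^2$. The constraint errors are finitely supported, and they tend to zero in $\ell^2$ because $\mathcal J$ is bounded. By Assumption 2, they are removed by affine functions of vanishing norm. So $V=c'\mathcal J_+^{-1}c/\sigma^2$.

By the Schur complement identity, $\mathcal J_+^{-1}$ is the covariance of the forecast errors for $s\ge0$, given $s<0$, of a process with covariance operator $\mathcal J^{-1}$. $\square$

**Proof of Theorem 3.** Put $\delta=T^{-\zeta}$.

*Part (i): the VAR step.* The data differ from the stationary VAR driven by $\epsilon$ by terms of order $\delta$ in $L^8$ and a geometrically decaying transient. The sample second moment matrix of the lags therefore has a nonsingular limit. The products $\epsilon_ty_{t-r}'$ for $r\ge1$, and $\epsilon_{a,t}\epsilon_{a',t}$ for $a\ne a'$, are martingale differences.

Hence $\hat A_r-A_r=O_p(\delta)$. The residual covariance matrix equals $\Gamma\,\mathrm{diag}(E_T\epsilon_{a,t}^2)\,\Gamma'+O_p(\delta)$, so $\hat\Gamma-\Gamma=O_p(\delta)$.

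It follows that
$$\hat\epsilon_t=\epsilon_t+\sum_{r=0}^{t-1}B_r\epsilon_{t-r}+\tilde B\,\xi_t.$$
Here $\xi_t$ is a $\mathcal G$-measurable vector of fixed dimension with bounded eighth moments, and $\tilde B=O_p(\delta)$. The matrix $B_0$ is strictly lower triangular. Also $\|B_r\|\le O_p(\delta)\,d_r$, where the random factor does not depend on $r$ and the $d_r$ are nonrandom with bounded sum.

As formal power series, the true structural impulse responses equal $\hat C(\cdot)\hat\Gamma(I+B(\cdot))$, where $\hat C$ collects the estimated reduced-form responses. Writing $B_p=(B_\ell)_{aj}$ for $p=(a,\ell)$, we obtain the exact identity
$$\theta=\hat\theta^{VAR}+\sum_{p\in\mathcal A}\hat c_pB_p.$$

*Part (i): the correction.* Let $g$ be an entry of $b_p$. Expand $E_T[g(\hat\epsilon_{t+\cdot})]$ around $\epsilon$. The second-order remainder is $\lesssim\delta^2$. The first-order terms are coefficients from $B$ or $\tilde B$ times averages of two kinds:
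$$E_T\big[\partial_{p'}g(\epsilon_{t+\cdot})\,\epsilon_{t+p''}\big]\ \text{ with }p''\text{ earlier than }p',\qquad E_T\big[\partial_{p'}g(\epsilon_{t+\cdot})\,\xi_{t+\ell'}\big],$$
where $\ell'$ is the date of $p'$ and terms with presample $\epsilon_{t+p''}$ are omitted.

Given $\mathcal G$, each summand is a known number times the product of the signs in a finite set of sites. Before the shift by $t$, this set is the symmetric difference $\{o,p\}\triangle\{p'\}\triangle\{p''\}$ for the first kind, and $\{o,p\}\triangle\{p'\}$ for the second. It is empty only for the first kind with $p'=p$ and $p''=o$.

Distinct shifts of a nonempty finite set are distinct. So in every other case the summands are orthogonal, and the average has $L^2$ norm at most $CT^{-1/2}\log^CT$, uniformly in $p''$. Summing against the $d_r$ gives
$$E_T[g(\hat\epsilon_{t+\cdot})]-E_T[g(\epsilon_{t+\cdot})]-B_p\,E_T[\epsilon_{j,t}\partial_pg(\epsilon_{t+\cdot})]\lesssim\delta^2.$$

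Let $\bar g_p$ and $\bar V_p$ solve the problem in Step 2 with $\epsilon$ in place of $\hat\epsilon$. The entries of that problem are even in every site, so $\bar V_p$ and the coefficients of $\bar g_p$ are $\mathcal G$-measurable. The generator $\epsilon_o\epsilon_p$ keeps the constraint nondegenerate. By Lemma 1, the coefficients of $\hat g_p-\bar g_p$ and the difference $\hat V_p-\bar V_p$ are $\lesssim\delta$. The constraint gives $E_T[\epsilon_{j,t}\partial_p\hat g_p(\epsilon_{t+\cdot})]-1\lesssim\delta$.

Combining these bounds with the exact identity,
$$\sqrt n(\hat\theta-\theta)-n^{-1/2}\sum_t\sum_pc_p\,\bar g_p(\epsilon_{t+\cdot})\lesssim\sqrt T\delta^2=T^{1/2-2\zeta}.$$

Given $\mathcal G$, the term $(t,p)$ is a known number times the signs at $t+o$ and $t+p$. Group the terms by the later site $t+p$. The sum is then a martingale, with
$$s^2=\sum_pc_p^2E_T[\bar g_p^2]\le\bar V:=\sum_pc_p^2\bar V_p.$$
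Its conditional variance differs from $s^2$ by an average of products of two distinct signs at most $h$ dates apart. Each such product occurs a bounded number of times, so $\Lambda\lesssim1/T$. Lemma 2 proves the coverage statement.

Finally, fix $g\in\mathcal T_p$ with $E[\epsilon_o\partial_pg]=1$ and rescale it to meet the sample constraint. The ergodic theorem gives $\hat V_p\le Eg^2+o_p(1)$. Hence $\hat V\le V^{rec}+o_p(1)$.

*Part (ii).* If $I_p<\infty$, the Riesz theorem gives $S_p$ in the $L^2$ closure of $\mathcal T_p$, with $ES_p^2=I_p$ and
$$E[\epsilon_o\partial_pg]=E[S_pg]\qquad\text{for }g\in\mathcal T_p.$$
This identity extends to every $g=e^{\mathrm i\omega\cdot\epsilon}$ with $\omega$ finitely supported. To see this, expand $g$ into products of sines and cosines. Products that are odd in a set of sites other than $\{o,p\}$ contribute zero to both sides. The remaining product is in $\mathcal T_p$ for rational $\omega$, and the general case follows by continuity.

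Let $n_p=c_p/I_p$, which is zero if $I_p=\infty$. Let $N$ be the lag polynomial whose coefficient at lag $\ell$ is $\sum_an_{(a,\ell)}J_aJ_j'$, summing over sites in $\mathcal A$. Define $P_\tau$ by $\eta=0$, zero initial values, and
$$I+T^{-\zeta}\alpha(\cdot)=\exp\big(\tau T^{-1/2}N(\cdot)\big).$$
Then $\alpha_0$ is strictly lower triangular and $T^{-\zeta}\sum_\ell\|\alpha_\ell\|=O(T^{-1/2})$. The parameter moves with $\kappa=\sum_pc_pn_p=V^{rec}$.

The data are a fixed linear function of $\exp(\tau T^{-1/2}N)\epsilon$, where $N$ now acts on the shocks dated $1,\dots,T$. The derivative of this vector in $\tau$ is $T^{-1/2}\exp(\tau T^{-1/2}N)N\epsilon$. So a complex exponential $g$ of the data is a complex exponential of $\epsilon$, and
$$\frac{dg}{d\tau}=T^{-1/2}\sum_{t,p}n_p\,\epsilon_{j,t}\,\partial_{t+p}g,$$
where the sum is over pairs with $t$ and $t+p$ in the sample.

Thus (8) holds with $Z_T=T^{-1/2}\sum_{t,p}n_pS_p(\epsilon_{t+\cdot})$. Grouped by the date of $t+p$, the summands are stationary ergodic martingale differences, apart from a bounded number of end terms. Different $p$ give orthogonal terms, so $s^2=\sum_pn_p^2I_p=V^{rec}$. Lemma 3 applies.

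*Part (iii).* Taking $g=\epsilon_o\epsilon_p$ gives $I_p\ge(E\epsilon_o^2)^2/E[\epsilon_o^2\epsilon_p^2]$, so $V^{rec}\le V^{LP}$. By the Cauchy–Schwarz inequality, equality holds for the site $p$ if and only if $I_p<\infty$ and $S_p=\lambda\epsilon_o\epsilon_p$ for some $\lambda>0$.

In that case, the extended identity reads
$$E\big[\epsilon_o(\mathrm i\omega_p-\lambda\epsilon_p)e^{\mathrm i\omega\cdot\epsilon}\big]=0\qquad\text{for all }\omega.$$
Since $\epsilon_o\ne0$ almost surely, the characteristic function of $\epsilon_p$ given all other sites satisfies $\chi'(u)=-u\chi(u)/\lambda$. So $\epsilon_p$ is Gaussian and independent of all other sites. By stationarity, the same holds at every date. The converse is Gaussian integration by parts. $\square$

**Proof of Theorem 4.**

*Part (i).* Let $\mu$ and $\mu_w$ be the moment generating functions of $x_0$ and of the limit variable $w_0$. Choose $R\in(\varrho(x_0),\varrho(w_0))$ such that all zeros of $\mu$ in the disc $|\omega|\le R$ have modulus $\varrho(x_0)$. Let $\nu\ge1$ be their number, counted with multiplicity.

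For a coefficient vector $\pi$, put
$$z_t=y_{j,t}-\pi'Q_t,\qquad w_t=z_t-x_t,\qquad r_t=y_{i,t+h}-\theta z_t.$$
By (6), neither $w_t$ nor $r_t$ involves $x_t$. Neither involves any $x_u$ with $u>t+h$. Define
$$\hat\mu_w=E_T[e^{\omega w_t}],\qquad\hat\rho=E_T[r_te^{\omega w_t}],$$
$$A=\sqrt n\,E_T\big[(e^{\omega x_t}-\mu)e^{\omega w_t}\big],\qquad B=\sqrt n\,E_T\big[(e^{\omega x_t}-\mu)r_te^{\omega w_t}\big].$$
These are entire functions of the complex variables $(\omega,\pi)$.

The summands of $A$ and $B$ have mean zero and are uncorrelated at distances greater than $h$. By the exponential moment conditions, $A$ and $B$ have mean squares that are bounded on compact sets. By the same argument, replacing the data by the limit process changes them by $o(1)$ in mean square. The averages $\hat\mu_w$ and $\hat\rho$ converge in $L^1$ by the ergodic theorem.

Cauchy's integral formula makes these statements uniform on compact sets, and shows that the derivatives in $\pi$ are $O_p(1)$. The regression coefficient $\hat\pi$ converges to its population value. So evaluating the four functions at $\hat\pi$ rather than at that value changes them by $o_p(1)$, uniformly in $|\omega|\le R$. At $\hat\pi$ we have exactly
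$$\hat M=\mu\hat\mu_w+A/\sqrt n,\qquad\hat N-\theta\hat M'=\mu\hat\rho+B/\sqrt n.$$

The function $\mu_w$ has no zero in the disc. So, with probability tending to one, $\hat k=\hat\rho/\hat\mu_w$ is analytic there, and by Rouché's theorem $\hat M$ has exactly $\nu$ zeros there. At each of them $\mu=O_p(T^{-1/2})$, so each lies within $O_p(T^{-1/(2\nu)})$ of a zero of $\mu$. The contour in (7) can therefore be replaced by $|\omega|=R$, and the denominator equals $2\pi\mathrm i\nu$.

Since $\oint\hat k\,d\omega=0$,
$$\sqrt n(\hat\theta-\theta)=\frac{\sqrt n}{2\pi\mathrm i\nu}\oint\frac{\hat N-\theta\hat M'-\hat k\hat M}{\hat M}\,d\omega=\frac1{2\pi\mathrm i\nu}\oint\frac{B-\hat kA}{\hat M}\,d\omega.$$
Let $k(\omega)=E[r_0e^{\omega w_0}]/\mu_w(\omega)$, computed in the limit DGP. The right-hand side equals $n^{-1/2}\sum_t\psi_t+o_p(1)$, where
$$\psi_t=\frac1{2\pi\mathrm i\nu}\oint_{|\omega|=R}\frac{e^{\omega z_t}\,(r_t-k(\omega))}{\mu(\omega)\mu_w(\omega)}\,d\omega,\qquad\Omega=\sum_{|s|\le h}E[\psi_0\psi_s]. \tag{12}$$
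Here we dropped the integral of $e^{\omega w_t}(r_t-k)/\mu_w$, which is zero because the integrand is analytic in the disc. For the same reason, integrating $\psi_t$ over $x_t$ gives zero.

The sequence $\psi_t$ is real, stationary, ergodic and square-integrable. With $\mathcal F_t=\sigma(v^\circ,(x_u)_{u\le t})$, it is $\mathcal F_{t+h}$-measurable and $E[\psi_t|\mathcal F_{t-1}]=0$. It is thus a sum of $h+1$ stationary ergodic martingale differences, and the central limit theorem holds with variance $\Omega$.

On the circle, $\mu\mu_w=Ee^{\omega z_0}$ and $k=E[r_0e^{\omega z_0}]/Ee^{\omega z_0}$. Their sample analogues converge uniformly there. The sample analogue of (12) is therefore consistent.

*Part (ii).* Replace $\beta_h$ by $\beta_h+uJ_i$ with $0\le u\le1$. The spectral density of the Gaussian process $\sum_s\beta_sx_{t-s}$ changes by a Hermitian matrix function $\Delta$, with $\|\Delta\|\le Cu$ at every frequency for some $C\ge1$.

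Take $u=\delta^2/C$. Replace $\eta$ by a stationary Gaussian process, independent of $(x,v)$, with spectral density $I-\Delta/\delta^2$. This matrix lies between $0$ and $2I$. The Gaussian process $\sum_s\beta_sx_{t-s}+\delta\eta_t$ keeps its spectral density and remains independent of $v$. So the law of $y$ is unchanged, while $\theta$ has increased by $\delta^2/C$. $\square$
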